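\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Stable Relative Equilibria of $N$ Bodies]{Nonlinearly Stable Relative Equilibria in the Newtonian $N$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

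\begin{abstract}
The Newtonian $N$-body problem in $\R^d$ is shown to have a Lyapunov stable relative equilibrium for every $N$ and all positive masses, provided that $d\geq 2N-2$. The proof rests on a dual form of the reduced Energy-Momentum Method, valid at every momentum value, which identifies the local minima of the energy with those of an explicit function of the eigenvalues of a weighted graph. The exact energy at which the integral manifolds cease to be compact is also obtained. The condition $d\geq 2N-2$ is necessary for the existence of a local minimum when $d\leq 7$, but not when $d\geq 10$.
\end{abstract}

\maketitle

\section{Introduction}

The relative equilibria of a mechanical system with symmetry are the motions that remain in a single group orbit. Most proofs of their nonlinear stability follow Dirichlet, and consist in showing that the energy has an extremum on a level set of the momentum map. What is obtained in this way is $G_\mu$-stability, that is, Lyapunov stability modulo the stabilizer of the momentum value $\mu$. The extremum is usually detected by a Hessian. This is the content of the Energy-Momentum Method \cite{Patrick}, of its reduced form for simple mechanical systems \cite{SiLeMar}, and of the extensions of both to points with isotropy and to singular momentum values \cite{LeSi,OrRa,Ro,MoRo}.

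The Newtonian $N$-body problem has been a guiding example for this theory since the work of Smale \cite{Smale}, and yet the theory has had little to say about its stability. In the plane or in space, a relative equilibrium of three or more bodies is never a local minimum of the energy at fixed angular momentum \cite{Scheeres,Mo17}. Linearly stable ones exist when one mass dominates \cite{Mo94} (see \cite{HuWu} for recent progress), but none is known to be Lyapunov stable. A question of Birkhoff, stressed by Herman \cite{Herman}, even asks whether unbounded motions are dense; see Problem 7 in \cite{ACS}.

Newton's equations make sense in any Euclidean space. A motion of $N$ bodies about their centre of mass spans at most $2N-2$ dimensions, and all of these are needed to contain the general solution \cite{AlCh}. The dimension is known to affect stability. For three bodies in $\R^4$, Dullin and Scheurle \cite{DuSc} found relative equilibria that minimize the energy, and Albouy and Dullin \cite{AlDu1,AlDu2} proved that the energy attains its minimum for all masses and every angular momentum of rank four. Linear stability in higher dimensions is discussed in \cite{AsTe}. As far as we know, no Lyapunov stable relative equilibrium has been found for $N\geq4$, in any dimension. For general $N$ the relative equilibria are not known explicitly, and a minimizing sequence could break into clusters in many ways. Moreover, the configurations involved have continuous stabilizers, so that the locked inertia tensor is singular.

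This paper establishes Lyapunov stability for every number of bodies and arbitrary masses. The idea is to write the Newtonian Hamiltonian as a lower envelope of harmonic ones, and to exchange the order of two minimizations. The symmetry group then disappears from the problem. What remains is a function $F_c$ of $\binom N2$ positive weights, which depends on the momentum only through its eigenvalues. The same function shows in which dimensions, up to two undecided cases, energy methods can succeed when the momentum does not have maximal rank.

Section 2 fixes the setting. Section 3 solves the auxiliary problem for harmonic systems. Section 4 contains the dual stability test, Theorem \ref{dual}, and our main result, Theorem \ref{main}. The latter states that for momenta of rank $2N-2$ the energy attains its minimum on a stable set, which is a single relative equilibrium when the nonzero eigenvalues of the momentum have equal modulus. It follows that the question of Birkhoff and Herman has a negative answer for all $N$ when $d\geq 2N-2$. Theorem \ref{converse} shows that for $d\leq7$ there are no local minima of lower rank. Section 5 treats two examples, the second of which shows that such minima do exist for every $d\geq10$. In Section 6 stable systems are joined to form larger ones. This gives $N!(N-1)!/2^{N-1}$ stable relative equilibria on an open set of momenta, for any masses, and stable systems of $N$ bodies in dimension about $12N/7$. Section 7 compares the method with earlier work and lists what is left open.

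\section{Relative equilibria and the $N$-body problem}

Fix $N\geq2$ masses $m_i>0$ and put $n=N-1$. Let
\[
\DD=\Big\{f\in\R^N:\sum_i m_if_i=0\Big\},\qquad \langle f,g\rangle=\sum_i m_if_ig_i .
\]
With the centre of mass at the origin, the positions $q=(q_i)$ and the velocities $v=(v_i)$ belong to $\DD\otimes\R^d$. Let $\EE$ be the vector space of all pairs $z=(q,v)$, and let $\PP\subset\EE$ be the open set on which all the distances $r_{ij}=|q_i-q_j|$ are positive. The energy on $\PP$ is
\[
h(z)=\frac12\sum_i m_i|v_i|^2-\sum_{i<j}\frac{m_im_j}{r_{ij}} .
\]
This is a simple mechanical system with symmetry group $G=\mathrm O(d)$. Its momentum map is the antisymmetric matrix
\[
\J(z)=\sum_i m_i\,(v_iq_i^t-q_iv_i^t).
\]
We write $\EE_\mu=\{z\in\EE:\J(z)=\mu\}$ and $\PP_\mu=\EE_\mu\cap\PP$. The stabilizer $G_\mu$ is the centralizer of $\mu$ in $G$.

If $f^1,\dots,f^n$ is an orthonormal basis of $\DD$, we can write
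\be\label{modes}
q=\sum_a f^a\otimes x_a,\qquad v=\sum_a f^a\otimes p_a,\qquad \J=\sum_a (p_ax_a^t-x_ap_a^t),
\ee
with $x_a,p_a\in\R^d$. Hence the values of $\J$ on $\EE$ are the antisymmetric matrices of rank $2k\leq 2n$, and $\mu$ will always denote one of them. Its nonzero eigenvalues are $\pm\ii c_1,\dots,\pm\ii c_k$ with $c_1\geq\dots\geq c_k>0$. We put $c_a=0$ for $k<a\leq n$ and call $c=(c_1,\dots,c_n)$ the \emph{invariants} of $\mu$. They depend continuously on $\mu$.

Two further facts will be used. The group $\mathrm O(\DD)$, acting simultaneously on $q$ and $v$, preserves $\J$ and the kinetic energy. The distances $r_{ij}$ determine the scalar products $x_a\cdot x_b$.

\begin{defn}
A compact $G_\mu$-invariant set $M\subset\PP_\mu$ is \emph{$G_\mu$-stable} if for every neighbourhood $U$ of $M$ in $\PP$ there is a neighbourhood $O$ of $M$ in $\PP$ such that all solutions starting in $O$ exist for all time and remain in $U$. A relative equilibrium $z$ is $G_\mu$-stable if $G_\mu\cdot z$ is.
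\end{defn}

This is the notion of \cite{Patrick}. The perturbations are allowed to change the momentum.

Let $W=(0,\infty)^{\binom N2}$ be the set of positive symmetric weights $w=(w_{ij})$, and let $\overline W$ be its closure. For $w\in\overline W$ define a symmetric operator on $\DD$ by
\[
(L_wf)_i=\sum_{j\neq i} m_jw_{ij}(f_i-f_j),\qquad
\langle L_wf,f\rangle=\sum_{i<j}m_im_jw_{ij}(f_i-f_j)^2 .
\]
Its eigenvalues are written $\omega_1(w)^2\leq\dots\leq\omega_n(w)^2$, with $\omega_a\geq0$. They are positive if $w\in W$. For $z\in\PP$ let $w(z)_{ij}=r_{ij}^{-3}$. Newton's equations then read $\ddot q=-L_{w(z)}q$. Finally, put
\[
h_w(z)=\frac12\sum_i m_i|v_i|^2+\frac12\sum_{i<j}m_im_jw_{ij}r_{ij}^2,\qquad
\Psi(w)=\frac32\sum_{i<j}m_im_jw_{ij}^{1/3}.
\]

\begin{lemma}\label{envelope}
Let $z\in\EE$. The function $w\mapsto h_w(z)-\Psi(w)$ has a local minimum in $W$ if and only if $z\in\PP$. In that case its only local minimum is $w(z)$. This minimum is strict and global, and its value is $h(z)$.
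\end{lemma}

\begin{proof}
The function $s\mapsto\frac12sr^2-\frac32s^{1/3}$ is strictly convex on $(0,\infty)$. It has no critical point if $r=0$. If $r>0$ its critical point is $s=r^{-3}$, with value $-1/r$.
\end{proof}

\section{Harmonic systems at a fixed value of the momentum}

Fix $w\in W$, and use in \eqref{modes} an eigenbasis with $L_wf^a=\omega_a^2f^a$. Put
\[
\zeta_a=\frac{\omega_ax_a+\ii p_a}{\sqrt{2\omega_a}}\in\C^d,\qquad Z=(\zeta_1|\cdots|\zeta_n),\qquad \Omega=\diag(\omega_a).
\]
We identify $z$ with the complex $d\times n$ matrix $Z$. A direct computation gives
\be\label{complex}
h_w=\tr(\Omega Z^*Z),\qquad \ii\J=ZZ^*-\overline Z Z^t .
\ee
The flow of $h_w$ is $\zeta_a(t)=e^{-\ii\omega_at}\zeta_a$. Let $\mathcal U_w$ be the group of unitary $n\times n$ matrices commuting with $\Omega$. It is connected, and $Z\mapsto ZU$ preserves $h_w$ and $\J$ for $U\in\mathcal U_w$.

\begin{prop}\label{harmonic}
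The minimum of $h_w$ on $\EE_\mu$ equals $\sum_ac_a\omega_a(w)$, and every local minimum is global. At a minimum $Z^tZ=0$, and there is $U\in\mathcal U_w$ with $U^*Z^*ZU=\diag(c_a)$.
\end{prop}

\begin{proof}
Since $h_w$ is positive definite and $\EE_\mu$ is closed, a minimum exists. Let $Z$ be any local minimum, and put $\Delta=Z^tZ$ and $\Gamma=Z^*Z$.

For every complex symmetric matrix $S$, the linear flow $\dot Z=\overline ZS$ preserves $ZZ^*-\overline ZZ^t$. The derivative of $h_w$ along it is $2\re\tr(\Omega\overline\Delta S)$. For $S=\Delta$ this is $2\sum_{a,b}\omega_a|\Delta_{ab}|^2$, so $\Delta=0$. The positive semidefinite matrices $ZZ^*$ and $\overline ZZ^t$ therefore have zero product. By \eqref{complex}, $ZZ^*$ is the positive part of $\ii\mu$. Hence the eigenvalues of $\Gamma$ are $c_1,\dots,c_n$.

The maps $Z\mapsto ZU$ preserve $\J$ for every unitary $U$. Criticality with respect to them gives $[\Omega,\Gamma]=0$. After acting with $\mathcal U_w$ we may thus assume that $\Gamma=\diag(\gamma_a)$, with $\gamma_a\geq\gamma_b$ whenever $a<b$ and $\omega_a=\omega_b$. Rotating the columns $\zeta_a,\zeta_b$ into each other by an angle $t$ changes $h_w$ by
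\[
(\omega_b-\omega_a)(\gamma_a-\gamma_b)\sin^2t .
\]
So $\omega_a<\omega_b$ also forces $\gamma_a\geq\gamma_b$. It follows that $\gamma_a=c_a$ for all $a$, and $h_w(Z)=\sum c_a\omega_a$ at every local minimum.
\end{proof}

Because $x_a=\sqrt{2/\omega_a}\,\re\zeta_a$ and $Z^tZ=0$, at a minimum we have
\be\label{gram}
x_a\cdot x_b=\frac{\re\,(Z^*Z)_{ab}}{\sqrt{\omega_a\omega_b}} .
\ee

\begin{defn}
The weights $w\in W$ are \emph{separated} (for $c$) if $c_a>c_b$ implies $\omega_a(w)<\omega_b(w)$.
\end{defn}

\begin{cor}\label{oneorbit}
If $w$ is separated, the minima of $h_w$ on $\EE_\mu$ form a single $G_\mu$-orbit, on which $Z^*Z=\diag(c_a)$.
\end{cor}

\begin{proof}
Now $\diag(c_a)$ commutes with $\mathcal U_w$, so every minimum satisfies $Z^tZ=0$ and $Z^*Z=\diag(c_a)$. These equations fix all scalar products among the vectors $x_a,p_a$. Two minima therefore differ by some $g\in \mathrm O(d)$. Both have momentum $\mu$, so $g\in G_\mu$.
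\end{proof}

\section{Stability of relative equilibria of $N$ bodies}

\begin{defn}
The \emph{dual energy} of the invariants $c$ is the function
\[
F_c(w)=\sum_{a=1}^n c_a\,\omega_a(w)-\frac32\sum_{i<j}m_im_jw_{ij}^{1/3},\qquad w\in\overline W .
\]
\end{defn}

It is continuous in $(c,w)$. It is real analytic near any separated $w$, because there the eigenvalues carrying a given value of $c_a$ form an isolated group, and the sum of their square roots is analytic \cite[Chapter II]{Kato}. By Lemma \ref{envelope} and Proposition \ref{harmonic},
\be\label{key}
h(z)=h_{w(z)}(z)-\Psi(w(z))\geq F_c(w(z))\qquad\text{for all } z\in\PP_\mu ,
\ee
with equality exactly when $z$ minimizes $h_{w(z)}$ on $\EE_\mu$.

\begin{thm}[dual Energy-Momentum Method]\label{dual}
Let $\mu$ have rank $2k$ and invariants $c$.
\begin{itemize}
\item[(i)] The map $z\mapsto w(z)$ induces a bijection from the $G_\mu$-orbits of local minima of $h$ on $\PP_\mu$ onto the local minima of $F_c$ in $W$. At corresponding points $h=F_c$.
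\item[(ii)] Every such $z$ is a relative equilibrium, and $w(z)$ is separated. The configuration spans $k$ dimensions and rotates in $k$ orthogonal planes, with angular velocities $\omega_1,\dots,\omega_k$.
\item[(iii)] Let $B\subset W$ be compact, and suppose that the set $K$ where $F_c|_B$ is least lies in the interior of $B$. Then the union of the orbits corresponding to $K$ is $G_\mu$-stable. In particular, a strict local minimum of $F_c$ gives a $G_\mu$-stable relative equilibrium.
\end{itemize}
\end{thm}

\begin{proof}
Let $z$ be a local minimum of $h$ on $\PP_\mu$ and put $w=w(z)$. For $z'\in\EE_\mu$ near $z$,
\be\label{sandwich}
h_w(z')-\Psi(w)\geq h(z')\geq h(z)=h_w(z)-\Psi(w).
\ee
So $z$ is a local, and hence global, minimum of $h_w$ on $\EE_\mu$. Thus $h(z)=F_c(w)$.

We show that $w$ is separated. Take $z'=ZU$ with $U\in\mathcal U_w$ near the identity. Then equality holds throughout \eqref{sandwich}, and Lemma \ref{envelope} gives $w(z')=w$. So $z$ and $z'$ have the same mutual distances. By \eqref{gram}, the analytic function $U\mapsto\re(U^*Z^*ZU)$ is constant near the identity, and hence on $\mathcal U_w$. It takes the value $\diag(c_a)$. If $\omega_a=\omega_b$, it also takes the value obtained by exchanging $c_a$ and $c_b$. Therefore $c_a=c_b$, as claimed.

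Next let $w^j\to w$, and let $z_j$ minimize $h_{w^j}$ on $\EE_\mu$. The sequence $z_j$ is bounded and its limit points minimize $h_w$. By Corollary \ref{oneorbit} they lie in $G_\mu\cdot z$, which consists of local minima of $h$. For large $j$ we get
\[
F_c(w^j)=h_{w^j}(z_j)-\Psi(w^j)\geq h(z_j)\geq h(z)=F_c(w).
\]
So $w$ is a local minimum of $F_c$. The corollary also shows that $w$ determines the orbit of $z$.

Conversely, let $w$ be a local minimum of $F_c$, and let $z$ be any minimum of $h_w$ on $\EE_\mu$. For $w'$ near $w$,
\[
h_{w'}(z)-\Psi(w')\geq F_c(w')\geq F_c(w)=h_w(z)-\Psi(w).
\]
By Lemma \ref{envelope}, $z\in\PP$, $w(z)=w$ and $h(z)=F_c(w)$. By \eqref{key}, $z$ is a local minimum of $h$ on $\PP_\mu$. This proves (i).

For (ii), note that $\zeta_a=0$ for $a>k$, and that $\zeta_1,\dots,\zeta_k,\overline\zeta_1,\dots,\overline\zeta_k$ are nonzero and mutually orthogonal. So there is a real antisymmetric matrix $\xi$ with $\xi\zeta_a=-\ii\omega_a\zeta_a$ for all $a$. The curve $e^{t\xi}z$ solves $\ddot q=-L_wq$ and has constant mutual distances. It therefore solves Newton's equations. By \eqref{gram}, the vectors $x_1,\dots,x_k$ are nonzero and orthogonal, and the remaining $x_a$ vanish.

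For (iii), let $F_0$ be the least value of $F_c$ on $B$. By \eqref{key} and (i), the union in question is the compact set
\[
M=\{z\in\PP_\mu: w(z)\in B,\ h(z)\leq F_0\}.
\]
Choose $\eta>0$ with $F_c\geq F_0+2\eta$ on $\partial B$. Let $z_j(t)$ be solutions whose initial points converge to a point of $M$, and let $c^j\to c$ be the invariants of their momenta. Energy and momentum are conserved, so \eqref{key} gives $F_{c^j}(w(z_j(t)))\leq h(z_j(0))$. For large $j$ the right-hand side is less than $F_0+\eta$, while $F_{c^j}>F_0+\eta$ on $\partial B$. Hence $w(z_j(t))$ cannot leave $B$. The solution stays in the compact set $\{z\in\PP:w(z)\in B,\ h(z)\leq F_0+\eta\}$, and exists for all time. For any times $t_j$, every limit point of $z_j(t_j)$ has momentum $\mu$, energy $F_0$ and weights in $B$. So it lies in $M$. This is equivalent to the stability of $M$.
\end{proof}

We can now prove the main result. For $\mu$ of rank $2N-2$ put
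\[
h_0(\mu)=\inf_{\overline W}F_c,\qquad
h_\infty(\mu)=\inf\{F_c(w):w\in\overline W,\ \omega_1(w)=0\}.
\]
The condition $\omega_1(w)=0$ means that the bodies can be divided into two groups between which all weights vanish.

\begin{thm}\label{main}
Let $N\geq2$ and $d\geq2N-2$, let the masses be arbitrary positive numbers, and let $\mu$ have rank $2N-2$.
\begin{itemize}
\item[(i)] The energy attains its minimum on $\PP_\mu$, and this minimum is $h_0(\mu)$. The minimizers form a compact $G_\mu$-stable set of relative equilibria.
\item[(ii)] One has $h_0(\mu)<h_\infty(\mu)\leq0$. The set $\{z\in\PP_\mu:h(z)\leq E\}$ is compact if $E<h_\infty(\mu)$, and unbounded if $E>h_\infty(\mu)$.
\item[(iii)] If $c_1=\dots=c_n$, then $h$ has exactly one $G_\mu$-orbit of local minima on $\PP_\mu$. It is the orbit of a $G_\mu$-stable relative equilibrium.
\end{itemize}
\end{thm}

\begin{proof}
Here $c_n>0$, and
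\be\label{coercive}
\sum_ac_a\omega_a\geq c_n(\tr L_w)^{1/2}=c_n\Big(\sum_{i<j}(m_i+m_j)w_{ij}\Big)^{1/2}.
\ee
Since $\Psi$ is homogeneous of degree $1/3$, we have $F_c(w)\to+\infty$ as $w\to\infty$ in $\overline W$. Both infima are therefore attained.

Suppose that $w_{ij}=0$, and raise this weight to $t>0$. This adds to $L_w$ a positive semidefinite operator of norm $(m_i+m_j)t$. So each $\omega_a$ increases by at most $\sqrt{(m_i+m_j)t}$, while $\Psi$ increases by $\frac32m_im_jt^{1/3}$. For small $t$ the value of $F_c$ decreases. Hence the minimizers of $F_c$ on $\overline W$ form a compact subset of $W$. Statement (i) follows from \eqref{key} and Theorem \ref{dual}. Since $\omega_1>0$ on $W$, we also get $h_0<h_\infty\leq F_c(0)=0$.

On the set $\{h\leq E\}\cap\PP_\mu$, the weights $w(z)$ are bounded, by \eqref{key} and \eqref{coercive}. So the distances are bounded below and the velocities are bounded. If the set is not compact, it contains a sequence along which the weights converge and some distance tends to infinity. The relation ``$r_{ij}$ stays bounded'' divides the bodies into at least two classes, and the limit $w$ vanishes between different classes. Thus $\omega_1(w)=0$, and \eqref{key} gives $h_\infty\leq F_c(w)\leq E$.

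On the other hand, let $w^j\in W$ converge to a point where $h_\infty$ is attained. Choose a minimum $z_j$ of $h_{w^j}$ on $\EE_\mu$ with $Z^*Z=\diag(c_a)$. By \eqref{gram} the vectors $x_1,\dots,x_n$ are linearly independent, so $z_j\in\PP$. Also $|x_1|^2=c_1/\omega_1(w^j)\to\infty$, whereas $h(z_j)\leq F_c(w^j)\to h_\infty$. This proves (ii).

For (iii), use the coordinates $s_{ij}=\sqrt{w_{ij}}$ on $W$. Then $L_w=A_s^tA_s$, where
\[
A_s:\DD\to\R^{\binom N2},\qquad (A_sf)_{ij}=\sqrt{m_im_j}\,s_{ij}(f_i-f_j),
\]
depends linearly on $s$. The sum $\sum_a\omega_a$ is the trace norm of $A_s$, and so it is convex in $s$. The function $-\Psi=-\frac32\sum m_im_js_{ij}^{2/3}$ is strictly convex. Hence $F_c$ has only one local minimum, which is strict, and Theorem \ref{dual} applies.
\end{proof}

\begin{cor}\label{bounded}
For any positive masses and $d\geq2N-2$, the set
\[
\{z\in\PP:\rank\J(z)=2N-2,\ h(z)<h_\infty(\J(z))\}
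\]
is open and invariant, and it meets every negative energy level. Each motion in it exists for all time, with all mutual distances bounded above and away from zero. In particular, unbounded motions are not dense in any negative energy level.
\end{cor}

\begin{proof}
Maximal rank is an open condition. The estimate \eqref{coercive} is locally uniform in $c$, so $h_\infty$ is continuous. The set is nonempty, and its motions are bounded as stated, by Theorem \ref{main}. The scaling $(q,v)\mapsto(sq,s^{-1/2}v)$ divides both $h$ and $h_\infty$ by $s$, so every negative energy occurs.
\end{proof}

When the rank is not maximal the situation is very different.

\begin{thm}\label{converse}
Let $\mu$ have rank $2k<2N-2$.
\begin{itemize}
\item[(i)] The energy is not bounded below on $\PP_\mu$.
\item[(ii)] At any local minimum of $h$ on $\PP_\mu$ one has $k\geq4$ and
\be\label{gap}
(k-3)\,\omega_{k+1}^2\geq\omega_1^2+\dots+\omega_k^2 .
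\ee
\end{itemize}
Consequently, for $d\leq7$ the energy has a local minimum on some momentum level if and only if $d\geq2N-2$.
\end{thm}

\begin{proof}
(i) If $\mu=0$, take $v=0$ and shrink the configuration. Otherwise $1\leq k<n$. Let $w_{12}\to\infty$ with the other weights fixed. This changes $L_w$ by an operator of rank one, so $\omega_1,\dots,\omega_{n-1}$ stay bounded, and $F_c(w)\to-\infty$. Let $z$ minimize $h_w$ on $\EE_\mu$. It has $q\neq0$, and $\mathrm{SO}(\DD)$ is transitive on the spheres of $\DD$. So the rotations that carry $z$ to a collision form a proper analytic subset of $\mathrm{SO}(\DD)$. There are therefore points $z'\in\PP_\mu$ arbitrarily close to $z$. They satisfy $h(z')\leq h_w(z')-\Psi(w)$, and the right-hand side is close to $F_c(w)$.

(ii) By Theorem \ref{dual}, $q=\sum_{a\leq k}f^a\otimes x_a$ with orthogonal $x_a\neq0$, and $p_a=0$ for $a>k$. In particular $k\geq1$. Put $e_a=x_a/|x_a|$, $\phi=f^{k+1}$ and $u_{ij}=(q_i-q_j)/r_{ij}$. The potential $V=-\sum m_im_j/r_{ij}$ satisfies, with $w=w(z)$,
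\[
dV(\eta)=\langle L_wq,\eta\rangle,\qquad
d^2V(\eta,\eta)=\langle L_w\eta,\eta\rangle-3\sum_{i<j}m_im_jw_{ij}\big(u_{ij}\cdot(\eta_i-\eta_j)\big)^2 .
\]
Fix $a\leq k$, and replace $f^a$ by $f^a\cos t+\phi\sin t$ in both $q$ and $v$. This preserves the momentum and the kinetic energy. The second derivative of $V$ at $t=0$ is therefore nonnegative. After division by $|x_a|^2$ this reads
\[
\omega_{k+1}^2-\omega_a^2\geq3\sum_{i<j}m_im_jw_{ij}(\phi_i-\phi_j)^2(u_{ij}\cdot e_a)^2 .
\]
Now sum over $a$. Since $\sum_a(u_{ij}\cdot e_a)^2=1$, the right-hand sides add up to $3\omega_{k+1}^2$. This gives \eqref{gap}, which forces $k\geq4$.

The last assertion follows from $2k\leq d$ and Theorem \ref{main}.
\end{proof}

\section{Two examples: the regular and the centred simplex}

Suppose first that all masses equal $m$ and that $c_1=\dots=c_n=c>0$. The minimizer of $F_c$ is unique, so it is invariant under permutations, and all its weights have a common value $w$. For such weights $L_w=Nmw\,\mathrm{Id}$, and
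\[
F_c=c\,(N-1)\sqrt{Nmw}-\tfrac34N(N-1)m^2w^{1/3}.
\]
Minimizing over $w$, we find that the stable relative equilibrium is a regular simplex of side $4c^2/(Nm^3)$. If the weights vanish between two groups of bodies, $F_c$ is the sum of the dual energies of the groups. The function $N^2(N-1)$ is convex for $N\geq1$, so the best division detaches one body. Hence
\[
h_0=-\frac{N^2(N-1)\,m^5}{16c^2},\qquad h_\infty=-\frac{(N-1)^2(N-2)\,m^5}{16c^2}.
\]

The second example shows that Theorem \ref{converse} does not extend to all dimensions. Place $k+1$ unit masses at the vertices of a regular simplex inscribed in the unit sphere of $\R^k$, and a mass $m$ at its centre. Thus $N=k+2$. The side of the simplex is $\rho=\sqrt{2(k+1)/k}$. The weights $w_{ij}=r_{ij}^{-3}$ equal $\rho^{-3}$ on the edges and $1$ on the spokes that join the centre to the vertices. The operator $L_w$ has two eigenvalues,
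\[
\lambda=(k+1)\rho^{-3}+m\quad<\quad\Lambda=k+1+m .
\]
The first has multiplicity $k$ and is carried by the coordinate functions of the configuration. These are orthogonal, with squared norm $b=(k+1)/k$. The second is simple, with a unit eigenvector $\phi$ that is constant on the vertices. Take
\[
c_1=\dots=c_k=b\sqrt\lambda,\qquad c_{k+1}=0 .
\]
The corresponding momenta have rank $2k=2N-4$, and $w$ is separated.

\begin{prop}\label{centred}
The weights $w$ are a nondegenerate local minimum of $F_c$ provided that
\be\label{cond}
\frac{3\Lambda}{k(\Lambda-\lambda)}\Big(1+\frac{3m}{\lambda}\Big)<1 .
\ee
This holds for $k\geq5$ and small $m>0$, and also for $k\geq9$ and $m=1$. The centred simplex is then a $G_\mu$-stable relative equilibrium in $\R^d$ for every $d\geq2k$.
\end{prop}

\begin{proof}
Index the pairs of bodies by $e=ij$. Let $u_e$ be the unit vector along the pair, pointing outwards on the spokes, and put $\pi_e=m_im_j/r_{ij}$. With $\epsilon=m/\lambda\in(0,1)$,
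\be\label{frames}
\sum_{\text{edges}}\pi_eu_eu_e^t=(1-\epsilon)\lambda b\,\mathrm{Id},\qquad
\sum_{\text{spokes}}\pi_eu_eu_e^t=\epsilon\lambda b\,\mathrm{Id}.
\ee
Let $\theta$ be the jump of $\phi$ from the centre to a vertex. The identity $\langle L_w\phi,\phi\rangle=\Lambda$ gives $(k+1)m\theta^2=\Lambda$.

Vary the weights linearly, as $w_e(1+t\tau_e)$. In the basis formed by the normalized coordinate functions and $\phi$, the variation of $L_w$ has upper diagonal block $T$ and off-diagonal column $\kappa$, where
\[
b\,T=\sum_e\pi_e\tau_eu_eu_e^t,\qquad \sqrt b\,\kappa=\theta\sum_{\text{spokes}}\pi_e\tau_eu_e .
\]
By second order perturbation theory,
\[
\sum_{a\leq k}\omega_a=\tr\Big(\lambda\,\mathrm{Id}+tT-\frac{t^2\kappa\kappa^t}{\Lambda-\lambda}\Big)^{1/2}+O(t^3).
\]
Also $\Psi=\frac32\sum_e\pi_e(1+t\tau_e)^{1/3}$. The first derivative of $F_c$ is $\frac b2\tr T-\frac12\sum\pi_e\tau_e=0$. The second derivative is
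\[
F''=\frac13\sum_e\pi_e\tau_e^2-\frac{b\,|T|^2}{4\lambda}-\frac{b\,|\kappa|^2}{\Lambda-\lambda},
\]
where $|T|$ is the Hilbert--Schmidt norm.

Let $\alpha^2$ and $\beta^2$ be the sums of $\pi_e\tau_e^2$ over the edges and over the spokes, with $\alpha,\beta\geq0$. Pair $bT$ with a symmetric matrix $S$ of norm one, and use $|u_e\cdot Su_e|\leq|Su_e|$. Pair $\sqrt b\,\kappa$ with a unit vector. The Cauchy--Schwarz inequality and \eqref{frames} then give
\[
b\,|T|\leq\sqrt{\lambda b}\,\big(\sqrt{1-\epsilon}\,\alpha+\sqrt\epsilon\,\beta\big),\qquad
b\,|\kappa|^2\leq\theta^2mb\,\beta^2=\frac{\Lambda}{k}\,\beta^2 .
\]
With $\gamma=\Lambda/(k(\Lambda-\lambda))$ we obtain
\[
F''\geq\frac13(\alpha^2+\beta^2)-\frac14\big(\sqrt{1-\epsilon}\,\alpha+\sqrt\epsilon\,\beta\big)^2-\gamma\beta^2 .
\]
In this binary form the coefficient of $\alpha^2$ is $(1+3\epsilon)/12>0$, and the determinant is $\big(1-3\gamma(1+3\epsilon)\big)/36$. So it is positive definite under \eqref{cond}.

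As $m\to0$, condition \eqref{cond} becomes $k(1-\rho^{-3})>3$. This holds for $k\geq5$, because $\rho^{-3}<2^{-3/2}<0.354$. If $m=1$ and $k\geq9$, then $0.3<\rho^{-3}<0.354$. Hence $\lambda>4$ and $\lambda/\Lambda<0.413$. The left-hand side of \eqref{cond} is then less than $5.25/(0.587\,k)<1$. Stability follows from Theorem \ref{dual}.
\end{proof}

For any $d\geq10$, the choice $k=\lfloor d/2\rfloor$ gives a stable relative equilibrium with $2N-2>d$. The smallest cases above are seven bodies in $\R^{10}$ and eleven equal masses in $\R^{18}$.

\section{Joining stable clusters}

The dual energy is well adapted to building large systems from small ones. By a \emph{stable cluster} we mean a set of bodies, together with a list of invariants and a nondegenerate local minimum of the corresponding dual energy. Its \emph{modes} are the pairs $(c_a,\omega_a)$, including those with $c_a=0$. A single body is a stable cluster without modes. A family of modes is \emph{ordered} if $c>c'$ implies $\omega<\omega'$ for any two members $(c,\omega)$ and $(c',\omega')$. By Theorem \ref{dual}, the modes of one stable cluster are ordered.

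\begin{prop}\label{join}
Let $A$ and $B$ be disjoint stable clusters whose modes, taken together, are ordered. For all sufficiently large $c_*$, the set $A\cup B$ is a stable cluster for the list formed by $c_*$ and the invariants of $A$ and $B$. As $c_*\to\infty$, the weights inside $A$ and $B$ converge to the given ones, and the weights between $A$ and $B$ tend to zero. The frequency attached to $c_*$ tends to zero, and the other modes converge to those of $A$ and $B$.
\end{prop}

\begin{proof}
Put $c_*=1/\delta$. Let $w'$ denote the weights inside the two clusters, and write $w_{ij}=\delta^6\tau_{ij}$ for $i\in A$, $j\in B$. We take $w'$ near its given value, and $\tau$ in a compact set of positive weights.

For $\delta=0$ the spectrum of $L_w$ consists of the spectra of $A$ and $B$ and a simple eigenvalue $0$. The unit eigenvector of the latter is constant on each cluster. The square of its jump is $\nu=1/M_A+1/M_B$, where $M_A,M_B$ are the total masses. By analytic perturbation theory,
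\[
\omega_1^2=\delta^6\Big(\nu\sum m_im_j\tau_{ij}+O(\delta^6)\Big).
\]
Since the modes are ordered, the remaining eigenvalues split into isolated groups on which the invariant is constant. Their contribution to the dual energy is thus analytic in $(\delta^6,w',\tau)$. Writing $F^A,F^B$ for the dual energies of the clusters, we obtain in the $C^2$ norm
\[
F_c=F^A(w')+F^B(w')+\delta^2g(\tau)+O(\delta^6),
\]
where
\[
g(\tau)=\Big(\nu\sum m_im_j\tau_{ij}\Big)^{1/2}-\frac32\sum m_im_j\tau_{ij}^{1/3}.
\]
The function $g$ has a critical point at $\tau_{ij}=(M_AM_B/\nu)^3$. In the coordinates $\sqrt{\tau_{ij}}$ its first term is a norm and its second term has positive definite Hessian. So this critical point is a nondegenerate minimum.

The map $(\partial_{w'}F_c,\delta^{-2}\partial_\tau F_c)$ converges in $C^1$ to the gradient of $F^A+F^B+g$. For small $\delta$ it therefore has a zero, which converges to the nondegenerate minimum of that function. After the $\tau$-directions are rescaled by $1/\delta$, the Hessian of $F_c$ at this zero converges to the Hessian of $F^A+F^B+g$. It is thus positive definite. The assertions on the limits follow.
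\end{proof}

In particular, if the modes of several disjoint stable clusters are ordered, they remain so after two of the clusters are joined with a large enough $c_*$. The construction can therefore be repeated.

\begin{thm}\label{many}
For any positive masses and $d\geq2N-2$, there is a nonempty open set of momentum values $\mu$ for which $\PP_\mu$ contains at least
\[
\frac{N!\,(N-1)!}{2^{N-1}}
\]
distinct $G_\mu$-orbits of $G_\mu$-stable relative equilibria.
\end{thm}

\begin{proof}
Start from the partition into single bodies. Suppose that after $j$ steps we have finitely many partitions into $N-j$ stable clusters, each with ordered modes and with the same $j$ invariants. Record each of them by its vector in $\overline W$, with zero weights between clusters, and suppose that these vectors are distinct.

In each partition, join any of the $\binom{N-j}2$ pairs of clusters, using one large value of $c_*$ for all the choices. Each new vector is close to its parent, and its support determines the pair that was joined. So the new vectors are again distinct.

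After $N-1$ steps we have $\prod_{j=2}^N\binom j2=N!(N-1)!/2^{N-1}$ nondegenerate local minima of one function $F_c$, with $c_1>\dots>c_n>0$. Near these points $F_c$ is analytic in $(c,w)$, so the minima persist for nearby $c$. Theorem \ref{dual} completes the proof.
\end{proof}

\begin{thm}\label{lowdim}
For every $N\geq2$ there are positive masses with a $G_\mu$-stable relative equilibrium in dimension $2(N-1-\lfloor N/7\rfloor)$. For $N$ equal masses there is one in dimension $2(N-1-\lfloor N/11\rfloor)$.
\end{thm}

\begin{proof}
Take $\ell=\lfloor N/7\rfloor$ identical copies of the centred simplex of Proposition \ref{centred} with $k=5$ and small $m$, together with $N-7\ell$ single bodies. Their modes are ordered. Join the clusters one at a time. The final list of $N-1$ invariants has exactly $\ell$ zeros, so it belongs to a momentum of rank $2(N-1-\ell)$. Now apply Theorem \ref{dual}. For equal masses use $k=9$ and $m=1$ instead, and rescale.
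\end{proof}

\section{Some remarks on the stability results}

\paragraph{\bf The Hessian tests and singular momentum values.}
The relative equilibria of Theorem \ref{dual} have configurations that span only $k$ dimensions. Their configuration stabilizer is $\mathrm O(d-k)$, and their stabilizer in phase space is $\mathrm O(d-2k)$. Hence the locked inertia tensor is singular as soon as $d-k\geq2$, and the momentum value is singular when $d\geq2k+2$. This is the situation for which the reduced test of \cite{Ro} was designed. The function $F_c$ plays here the role of the amended potential, and it does not depend on $d$.

Definiteness of the Hessian in the tests of \cite{LeSi,OrRa,Ro,MoRo} implies that $z$ is a local extremum of $h$ on $\PP_\mu$; see the proof of Theorem 1 in \cite{MoRo}. The extremum cannot be a maximum, because $h$ is strictly convex on the line $(q,v+tq)$, which lies in $\PP_\mu$. So Theorem \ref{converse} limits the range of all these tests. For $d\leq3$ it recovers the known result for point masses \cite{Scheeres,Mo17}. That stability follows from extremality without any nondegeneracy is a principle due to Montaldi \cite{Montaldi}.

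\medskip
\paragraph{\bf Related methods.}
For $N=3$, $d=4$, the existence of the minimum in Theorem \ref{main} is the theorem of Albouy and Dullin \cite{AlDu1,AlDu2}. The operator $L_w$ is the Wintner--Conley endomorphism used in \cite{AlCh}. Bounding a pair potential by tangent harmonic potentials is Hall's method of potential envelopes for quantum $N$-body systems \cite{Hall}. The minimum value in Proposition \ref{harmonic} is a form of the known extremal properties of symplectic eigenvalues; see \cite{BhJa}. Minimization problems like the one in Theorem \ref{main}(iii) arise in the large-dimension limit of quantum mechanics \cite{Loeser}. Statement (ii) of that theorem is a classical counterpart of the Hunziker--van Winter--Zhislin theorem and of Zhislin's binding theorem \cite{ReSi}, with $c_n$ in the place of Planck's constant.

\medskip
\paragraph{\bf What remains open.}
Theorem \ref{converse} excludes minima of the energy, and not Lyapunov stability itself. Nothing proved here decides the stability of linearly stable relative equilibria in the plane or in space, or the question of Birkhoff and Herman in those dimensions.

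We do not know whether local minima of non-maximal rank exist for $d=8$ or $d=9$. The centred simplex with $k=4$ narrowly fails \eqref{gap}, since $\Lambda/\lambda<(5/2)^{3/2}\approx3.95<4$. We also do not know whether the minimizers in Theorem \ref{main}(i) always form finitely many orbits; for general $\mu$ only the stability of the whole set has been proved. Finally, Theorem \ref{lowdim} leaves open whether the least dimension that admits a local minimum for $N$ bodies tends to infinity with $N$.

\end{document}
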